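\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\St}{\mathcal S}
\newcommand{\Cr}{\mathcal C}
\newcommand{\WY}{\mathcal{WY}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{Stable continua and tree models for Lozi-like and H\'enon attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boro\'nski and \v{S}timac proved that Lozi-like maps, and H\'enon maps with Wang--Young parameters, are conjugate on their strange attractors to natural extensions of maps of metric trees with dense branch points. We give a simpler proof. We collapse the continua that shrink under iteration. Once they are known to shrink uniformly, the conjugacy follows from compactness, and the quotient is a tree by Janiszewski's theorem. Uniform shrinking takes one estimate for each family. The branch points need not be located, since a single fold excludes any free arc.
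\end{abstract}

\section{Introduction}

A dissipative map of the plane contracts area, so one may hope to describe its attractor by a one-dimensional system. The standard test cases are the H\'enon and Lozi families
$$H_{a,b}(x,y)=(1+y-ax^2,\,bx),\qquad L_{a,b}(x,y)=(1+y-a|x|,\,bx).$$
Strange attractors were found in the first family by Benedicks and Carleson \cite{BC}, and for more parameters by Wang and Young \cite{WY}. We write $\WY$ for the Wang--Young parameters with $b>0$. In the second family they were found by Misiurewicz \cite{M}. His result was extended in \cite{MS} to the Lozi-like maps satisfying two conditions, $(L3)$ and $(L4)$, which we recall in Section~\ref{sec:pre}.

Williams \cite{W} represented one-dimensional hyperbolic attractors as inverse limits of branched manifolds, and Barge \cite{B} showed that this fails for some H\'enon maps. Crovisier and Pujals \cite{CP} collapsed the stable curves of a mildly dissipative diffeomorphism and obtained a semiconjugacy to a tree map. Building on their construction, Boro\'nski and \v{S}timac \cite[Theorems 1.1--1.4]{BS} obtained the four theorems below.

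A \emph{metric tree}, or dendrite, is a nondegenerate locally connected continuum that contains no simple closed curve. The \emph{natural extension} of $f:\T\to\T$ is the homeomorphism $\sigma_f(t_0,t_1,\dots)=(f(t_0),t_0,t_1,\dots)$ of the space $\varprojlim(\T,f)$ of sequences with $f(t_{n+1})=t_n$.

\begin{theorem}\label{thm:L}
Let $F$ be a Lozi-like map satisfying $(L3)$ and $(L4)$, with strange attractor $\Lambda$. Then $F|_\Lambda$ is conjugate to the natural extension of a continuous surjection $f$ of a metric tree $\T$.
\end{theorem}

\begin{theorem}\label{thm:Ld}
The branch points of $\T$ are dense in $\T$.
\end{theorem}

\begin{theorem}\label{thm:H}
Let $(a,b)\in\WY$, and let $\Lambda'$ be the strange attractor of $H_{a,b}$. Then $H_{a,b}|_{\Lambda'}$ is conjugate to the natural extension of a continuous surjection of a metric tree $\T'$.
\end{theorem}

\begin{theorem}\label{thm:Hd}
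The branch points of $\T'$ are dense in $\T'$.
\end{theorem}

We have added surjectivity to the statements. Without it, one could make the branch points dense by attaching superfluous arcs.

The proof in \cite{BS} starts from the density of the stable manifold of a fixed point. It shows that the pieces of this manifold are accumulated from both sides, builds the tree from nested sequences of surfaces as in \cite{CP}, and finds the branch points by an induction on stems and their levels. We need none of these steps. Both conjugacies come from one short criterion, Proposition~\ref{prop:crit}. Its hypotheses are checked by Lemma~\ref{lem:L} for the Lozi-like maps and by Lemma~\ref{lem:H} for the H\'enon maps. The H\'enon case, which \cite{BS} treats by indicating changes to the Lozi-like argument, is written out in full.

Several ideas are borrowed. Collapsing stable sets to get a tree is the idea of \cite{CP} and \cite{BS}. Working with stable continua instead of curves follows Kato \cite{Ka} and Artigue \cite{A}, who obtains dendrites as local quotients for continuum-wise expansive surface homeomorphisms; see also the monotone quotients of de Carvalho and Paternain \cite{dCP}. The invariant set in Lemma~\ref{lem:D} and the use of $\lambda>\sqrt2$ in Lemma~\ref{lem:L} adapt arguments of Misiurewicz \cite{M}. Lemma~\ref{lem:slope} is an elementary form of the estimates on contracted directions in \cite{BC,WY}. Tree models onto which the attractor projects are studied by Correa and Flores \cite{CF}.

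Section~\ref{sec:pre} collects the facts we use about the two families. Section~\ref{sec:tree} proves Theorems~\ref{thm:L} and~\ref{thm:H}, and Section~\ref{sec:branch} proves Theorems~\ref{thm:Ld} and~\ref{thm:Hd}. The H\'enon subsections are not needed for the Lozi-like theorems.

\section{Preliminaries on the two families}\label{sec:pre}

\subsection{The Lozi-like maps}\label{ss:L}

A Lozi-like map \cite[Definitions 2.5 and 2.7]{MS} is a homeomorphism $F$ of the plane glued from two $C^1$ diffeomorphisms $F_1,F_2$. There are two continuous cone fields, unstable and stable, contained in fixed disjoint cones about the horizontal and the vertical axis. Each $DF_i$ preserves the unstable field and stretches its vectors by a factor of at least $\lambda>1$. Each $DF_i^{-1}$ does the same to the stable field.

A \emph{u-line} is a $C^1$ graph over the whole $x$-axis that is tangent to the unstable field, and a \emph{u-arc} is a subarc of one. An \emph{s-line} is a $C^1$ graph over the whole $y$-axis that is tangent to the stable field. Lines of both kinds pass through every point. A u-line and an s-line meet exactly once, and the angles between their chords are bounded away from zero. Constants in $O(\cdot)$ depend only on $F$.

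If $G$ is a composition of $n$ of the maps $F_1,F_2$ and $I$ is a u-line, then $G(I)$ is a u-line, and for every point $p$
\begin{equation}\label{eq:flat}
\dist(G(p),G(I))=O\big(\lambda^{-n}\dist(p,I)\big).
\end{equation}
Indeed, an s-line through $G(p)$ pulls back to an s-line through $p$. Its arc from $p$ to $I$ has length $O(\dist(p,I))$, and $G$ shortens this arc by the factor $\lambda^n$. The same estimate holds for $G^{-1}$ and s-lines.

The maps $F_1$ and $F_2$ agree on an s-line $\kappa$, whose image is a u-line. The two sides of $\kappa$ are the left and right \emph{half-planes}. We have $F=F_1$ on the left one and $F=F_2$ on the right one, and they are mapped below and above $F(\kappa)$, respectively. The map $F$ has a trapping disc, which contains exactly one fixed point $X$. This point lies in the open right half-plane, and its eigenvalues lie in $(-\infty,-1)$ and $(0,1)$ \cite[Lemma 2.8]{MS}.

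Let the s-line $\Sigma$ and the u-line $\Upsilon$ be the stable and unstable manifolds of $X$ for $F_2$. Thus $F_2$ exchanges the sides of $\Sigma$ and preserves the sides of $\Upsilon$. Let $V$ be the unique point of $\Sigma\cap\kappa$, and $Z$ the unique point of $\Upsilon\cap F(\kappa)$. Write $W^u_X$ for the unstable manifold of $X$ for $F$. We assume:
\begin{itemize}
\item[$(L3)$] the arc of $W^u_X$ from $Z$ to $F^2(Z)$ meets the arc of $\Sigma$ from $X$ to $V$, at a point $W$;
\item[$(L4)$] $\lambda>\sqrt2$.
\end{itemize}
The strange attractor is then $\Lambda=\Cl W^u_X$ \cite[Proposition 3.4]{MS}.

The curve $F(\Upsilon)$ consists of two halves of u-lines that issue from $Z$ to the left, one through $X$ and one through $W$. Let $\Omega$ be the closed wedge between them. The closed region below $\Upsilon$ contains $\Omega$ and is mapped onto $\Omega$. Hence $F(\Omega)\subset\Omega$ and $\Lambda\subset\Omega$.

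The line $\Sigma$ meets $\Omega$ in the arc $\gamma$ from $X$ to $W$, and $F(\gamma)\subset\gamma$. Let $\Delta$ be the closed triangle $XZW$, that is, the part of $\Omega$ on or to the right of $\Sigma$. Its boundary lies in the right half-plane and can touch $\kappa$ only at $W$. Since $F_2$ exchanges the sides of $\Sigma$, we obtain:
\begin{equation}\label{eq:geom}
\begin{gathered}
\text{$\Delta\setminus\gamma$ misses $\kappa$, and every point of $\Omega\setminus\Delta$ in the}\\
\text{closed right half-plane is mapped into $\Delta\setminus\gamma$.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem:D}
There is a locally connected continuum $D$, not separating the plane, with $\Lambda\subset D\subset\Omega$ and $F(D)\subset D$. It is a finite union of discs whose boundaries form a finite graph in $\gamma\cup W^u_X$, together with the bounded components of the complement of this union.
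\end{lem}

\begin{proof}
Suppose that orbits in $\Lambda$ can stay in the left half-plane for arbitrarily long times. Then $\Lambda$ contains a nonempty compact $F_1$-invariant subset of the closed left half-plane. Let $p,q$ belong to it. By \eqref{eq:flat}, for every $n$ the point $q$ is within $O(\lambda^{-n})$ of a u-line through $p$ and of an s-line through $p$. So $p=q$, and we have found a second fixed point, which is impossible.

By \eqref{eq:geom} it follows that $\Lambda\subset\Delta\cup F(\Delta)\cup\dots\cup F^N(\Delta)$ for some $N$. The boundaries of these discs make up $\gamma$ and a finite chain of u-arcs in $W^u_X$, so they form a connected finite graph. Let $D$ be the union of the discs with its holes filled in. Then $D\subset\Omega$. Moreover $F(\partial D)\subset\gamma\cup\Lambda\subset D$, which gives $F(D)\subset D$.
\end{proof}

\subsection{The Wang--Young parameters}\label{ss:WY}

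Let $(a,b)\in\WY$ and $H=H_{a,b}$. The letter $K$ denotes constants that may change from line to line, but do not depend on $b$ or on the integer indices. As in \cite{WY}, $b$ is small compared with all such constants. The following facts are contained in \cite[Theorems 1.1, 1.6, 1.8 and Corollary 1.3]{WY}.

There is a closed disc $R\subset[-2,2]\times[-Kb,Kb]$, bounded by two horizontal segments and two lateral curves, with $H(R)\subset R$. The set $H(R)$ keeps a distance of at least $1/K$ from the lateral curves and at least $b/K$ from the horizontal segments. Put $R_k=H^k(R)$. There are \emph{critical rectangles} of every level $k\ge0$, and constants $\delta,\rho\in(0,1)$ independent of $b$, with these properties.
\begin{itemize}
\item[(W1)] The only rectangle of level $0$ is $R\cap\{|x|\le\delta\}$. For $k\ge1$, the set $R_k$ meets each rectangle of level $k-1$ in finitely many \emph{strips of level $k$}. Each strip is the region between two graphs in $\partial R_k$ that stretch across this rectangle and have first and second derivatives bounded by $Kb$. Two vertical segments cut from each strip one rectangle of level $k$, of length comparable to $\min(2\delta,\rho^k)$ and height at most $Kb^{k/2}$.
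\item[(W2)] The lower side of each rectangle of level $k\ge1$ contains a \emph{critical point} $z$, within $Kb^{k/4}$ of its midpoint. The tangent vector $\tau=(1,\sigma)$ to this side at $z$ satisfies $\|DH^i(z)\tau\|\le(Kb)^i$ for all $i\ge1$.
\item[(W3)] The points that lie in a rectangle of every level form a Cantor set $\Cr$. There is a continuous map of a subshift onto $\bigcap_kR_k$ under which every point outside $\bigcup_{n\in\Z}H^n(\Cr)$ has exactly one preimage.
\end{itemize}
By (W1), a strip of level $k$ has height at most $Kb^{k/4}$. As in \cite{BS}, the strange attractor is $\Lambda'=\Cl W^u_P$, where $P\notin\Cr$ is the saddle fixed point with positive abscissa. It is an invariant continuum in $R$.

\section{From stable continua to a tree}\label{sec:tree}

\subsection{A criterion}

\begin{prop}\label{prop:crit}
Let $G$ be a homeomorphism of the plane. Let $D$ be a locally connected continuum that does not separate the plane, with $G(D)\subset D$. Let $\St$ be a family of subcontinua of $D$ such that:
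\begin{itemize}
\item[\rm(A)] $\St$ is closed under Hausdorff limits, under $G$, and under unions of two intersecting members;
\item[\rm(B)] $\diam G^n(C)\to0$ uniformly for $C\in\St$;
\item[\rm(C)] every point of $D$ lies in a member of $\St$ that meets $\partial D$.
\end{itemize}
Let $\pi$ be the quotient map of $D$ that collapses every member of $\St$. Let $\Lambda=G(\Lambda)$ be a nondegenerate continuum in $D$. Then $\pi(D)$ and $\pi(\Lambda)$ are metric trees, and $G|_\Lambda$ is conjugate to the natural extension of a continuous surjection of $\pi(\Lambda)$.
\end{prop}

\begin{proof}
Write $x\sim y$ if some member of $\St$ contains $x$ and $y$. By (A) and (C) this is an equivalence relation. It is closed, because the space of subcontinua of $D$ is compact. Its classes, which we call \emph{leaves}, are continua, and $G$ maps leaves into leaves. Hence $\pi(D)$ is a locally connected continuum, preimages of continua under $\pi$ are continua, and $G$ induces a continuous map $f$ with $f\pi=\pi G$.

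Suppose that $\pi(D)$ contains a simple closed curve, and split it into two arcs. Their preimages are continua with disconnected intersection. By Janiszewski's theorem \cite[\S61]{Ku}, the union $E$ of two such continua separates the plane. A bounded component $U$ of the complement of $E$ lies in the interior of $D$, since $D$ does not separate the plane. A leaf that meets $U$ misses $E$, so it lies in $U$. This contradicts (C). Thus $\pi(D)$ is a metric tree or a point, and so is its subcontinuum $\pi(\Lambda)$ \cite[Chapter X]{N}.

Clearly $f$ maps $\pi(\Lambda)$ onto itself. The continuous map
$$\Pi:\Lambda\to\varprojlim(\pi(\Lambda),f),\qquad \Pi(x)=\big(\pi(x),\pi G^{-1}(x),\pi G^{-2}(x),\dots\big),$$
satisfies $\Pi G=\sigma_f\Pi$. If $\Pi(x)=\Pi(y)$, then for every $n$ both points lie in the $n$th image of a member of $\St$, so $x=y$ by (B). Given $(t_n)$ in the inverse limit, the sets $G^n(\Lambda\cap\pi^{-1}(t_n))$ are nonempty, compact and decreasing, and $\Pi$ sends their common point to $(t_n)$. So $\Pi$ is a homeomorphism. In particular $\pi(\Lambda)$ is not a point.
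\end{proof}

\subsection{Conjugacy for the Lozi-like maps}

Let $D$ be given by Lemma~\ref{lem:D}, and note that $D\cap\Sigma=\gamma$. A set \emph{crosses} $\Sigma$ if it has points strictly on both sides of $\Sigma$. Put
$$\St=\{C\subset D\ :\ C\text{ is a continuum and no }F^n(C),\ n\ge0,\text{ crosses }\Sigma\}.$$
Call $C$ \emph{unfolded up to time $N$} if each of $C,F(C),\dots,F^{N-1}(C)$ lies in the closed left or the closed right half-plane.

\begin{lem}\label{lem:L}
Let $C\subset D$ be a continuum that is unfolded up to time $N$.
\begin{itemize}
\item[\rm(a)] If $C\in\St$, then $\diam F^N(C)=O(\lambda^{-N}\diam C)$.
\item[\rm(b)] If $C\subset\bigcap_nF^n(D)$ and $F^N(C)$ misses $\Sigma$, then $\diam C=O(\lambda^{-N}\diam F^N(C))$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $h_j=\lambda^{-j}\diam C$ and $C_0=C$, and let $I_0$ be a u-line that meets $C$. Given $C_j$ and $I_j$, we shall choose a subcontinuum $C_j'\subset C_j$ in one closed half-plane. With $F_i$ the branch of $F$ on that half-plane, we set $C_{j+1}=F_i(C_j')$ and $I_{j+1}=F_i(I_j)$. For $j<N$ we take $C_j'=C_j$, so that $C_N=F^N(C)$.

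By \eqref{eq:flat}, $C_j$ lies within $O(h_j)$ of $I_j$. Define the \emph{width} of a subcontinuum of $C_j$ as the length of its vertical projection to $I_j$, and let $\ell_j$ be the width of $C_j$. The map $F_i$ stretches $I_j$ by at least $\lambda$ and is Lipschitz on bounded sets. So $\ell_{j+1}$ is at least $\lambda$ times the width of $C_j'$, minus $O(h_j)$.

An s-line meets the $O(h_j)$-neighbourhood of $I_j$ in a set of diameter $O(h_j)$. Hence, by boundary bumping, a subcontinuum of $C_j$ of width $\ell$ contains two continua, strictly on opposite sides of the s-line, whose widths add up to at least $\ell-O(h_j)$. Here we allow the empty set, with width $0$.

For $j\ge N$, apply this first to $\Sigma$. Since $C_j$ does not cross $\Sigma$, we get a single continuum $C_j''$ that misses $\Sigma$ and has width at least $\ell_j-O(h_j)$. If $C_j''$ misses $\kappa$, let $C_j'=C_j''$. Otherwise split $C_j''$ along $\kappa$ and let $C_j'$ be the wider piece, so that we lose at most half of the width and a further $O(h_j)$.

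The second case cannot occur twice in a row. When it occurs, $F(C_j'')$ meets $\Delta\setminus\gamma$ by \eqref{eq:geom}. This continuum does not cross $\Sigma$, so it lies in $\Delta$. Then $C_{j+1}''$ lies in $\Delta\setminus\gamma$ and misses $\kappa$. Therefore, with $\mu=\lambda^2/2>1$,
$$\ell_{j+2}\ge\mu\,\ell_j-O(h_j)\quad(j\ge N),\qquad\text{and so}\qquad \ell_{N+2k}\ge\mu^k\big(\ell_N-O(h_N)\big).$$
The widths are bounded because $C_j\subset D$. Hence $\ell_N=O(h_N)$, and $\diam C_N=O(h_N)$.

(b) Run the same argument for $F^{-1}$, starting from $C_0=F^N(C)$. Exchange u-lines and s-lines, project horizontally, and split along $F(\kappa)$. All the continua $C_j$ stay in $\bigcap_nF^n(D)$, and they miss $\Sigma$ because $F(\gamma)\subset\gamma$. So no splitting along $\Sigma$ is needed. Suppose that $C_j$ meets $F(\kappa)$. Then $F^{-1}(C_j)$ meets $\kappa$, so by \eqref{eq:geom} it lies strictly to the left of $\Sigma$. Since $F(\kappa\cap D)\subset\Delta$, the continuum $C_{j+1}$ misses $F(\kappa)$. Again no two consecutive steps require splitting, and we conclude as before.
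\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
We check the hypotheses of Proposition~\ref{prop:crit}. Crossing is an open condition, so $\St$ is closed under Hausdorff limits. It is also closed under $F$ and under passing to subcontinua.

\emph{Condition} (B). If it fails, there are $C_k\in\St$ and $n_k\to\infty$ such that $F^{n_k}(C_k)$ converges to a nondegenerate continuum $E$. Then $E\subset\bigcap_nF^n(D)$, and all backward images of $E$ belong to $\St$. Since $F^n(\gamma)$ shrinks to $X$, we may replace $E$ by a backward image and assume $E\not\subset\gamma$.

A nondegenerate continuum has a nondegenerate subcontinuum in one of the two closed half-planes. Using this $N$ times, we find a nondegenerate continuum $C$, unfolded up to time $N$, with $F^N(C)\subset E\setminus\gamma$. Both parts of Lemma~\ref{lem:L} apply to $C$, and together they give $1=O(\lambda^{-2N})$. This is false for large $N$.

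\emph{Condition} (A). Only unions remain. It suffices to show that a continuum $C\subset D$ belongs to $\St$ if and only if $\diam F^n(C)\to0$. One implication is (B). For the other, suppose that $\diam F^n(C)\to0$ and that some image of $C$, which we rename $C$, crosses $\Sigma$. Then $C$ meets $\gamma$, so $F^n(C)$ converges to $X$, and hence $F^n(C)\subset\gamma$ for large $n$. Thus $C$ is a subarc of the arc $F^{-n}(\gamma)$, of which $\gamma$ is an initial piece. So $C\setminus\gamma$ is connected and misses $\Sigma$, a contradiction.

\emph{Condition} (C). Let $A$ be the union of the members of $\St$ that meet $\partial D$. It is closed and contains $\partial D$. It also contains each set $D\cap F^{-n}(\gamma)$. Indeed, from a point of this set we can follow $F^{-n}(\gamma)$ towards $X\in\partial D$ until we first meet $\partial D$, and the images of the arc so traced shrink.

Suppose that $D\setminus A$ has a component $U$. Every $F^n(U)$ misses $\Sigma$, so $\Cl U\in\St$. But $\Cl U$ meets $A$, so $U\subset A$ by (A), a contradiction.

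Proposition~\ref{prop:crit} now gives the theorem, with $\T=\pi(\Lambda)$.
\end{proof}

\subsection{Conjugacy for the H\'enon maps}

Put $\theta=b^{1/24}$. For a point $p$ write $H^i(p)=(p_i,bp_{i-1})$, so that $p_{i+1}=1-ap_i^2+bp_{i-1}$. On $R$, the first and second derivatives of $H^i$ are bounded by $K^i$. For $p,q\in R$ consider the recurrence
\begin{equation}\label{eq:rec}
u_{i+1}=-a(p_i+q_i)u_i+bu_{i-1}.
\end{equation}
It is satisfied by $u_i=p_i-q_i$. When $p=q$, it is satisfied by the first coordinates of the iterates of any tangent vector at $p$. The next lemma says that a strongly contracted chord near a critical point follows a parabola.

\begin{lem}\label{lem:slope}
Let $z$ be a critical point with tangent vector $(1,\sigma)$. Let $(u_i)$ satisfy \eqref{eq:rec}, and put $v_i=p_i+q_i-2z_i$. Then for every $N\ge1$
$$|bu_{-1}-\sigma u_0-av_0u_0|\le\sum_{i=1}^{N-1}K^i|v_iu_i|+K^N\|(u_N,bu_{N-1})\|.$$
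\end{lem}

\begin{proof}
Write $DH^i(z)(1,\sigma)=(e_i,be_{i-1})$. Then $e_{i+1}=-2az_ie_i+be_{i-1}$, and $|e_i|\le(Kb)^i$ for $i\ge0$ by (W2). The numbers $w_i=u_{i+1}e_i-u_ie_{i+1}$ satisfy $w_i=-bw_{i-1}-av_iu_ie_i$. Hence $w_0=bu_{-1}-\sigma u_0-av_0u_0$, and
$$w_0=\sum_{i=1}^{N-1}\frac{av_iu_ie_i}{(-b)^i}+\frac{w_{N-1}}{(-b)^{N-1}}.$$
The bound on $e_i$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:H}
Let $C\subset R$ be a continuum and $d_i=\diam H^i(C)$.
\begin{itemize}
\item[\rm(a)] If $\sup_{i\ge0} d_i\theta^{-i}<\infty$, then $d_i\le\theta^{i-1}$ for all $i\ge0$.
\item[\rm(b)] If $d_n\le\theta^{3n}$, then $d_i\le\theta^{i-1}$ for $0\le i\le n$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that the conclusion fails. Choose $j$ with $d_j\theta^{-j}$ nearly maximal in case (a), and maximal over $[0,n]$ in case (b). In case (a) also take $n$ large. In both cases $1\le j<n$ and, with $d=d_j$,
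\begin{equation}\label{eq:max}
d>\theta^{j-1},\qquad d_i\le2\theta^{i-j}d\quad(0\le i\le n),\qquad K^nd_n\le\theta^{2j+2}.
\end{equation}

Put $E=H^j(C)$. Its vertical extent is at most $bd_{j-1}\le2bd/\theta$, so its projection to the $x$-axis is an interval of length at least $d/2$. Given a number $x^*$, let $r$ be the maximum of $|x-x^*|$ on $E$. Choose $p\in E$ attaining this maximum, and $q\in E$ over the midpoint of the interval. With $u_i=p_i-q_i$ we then have
\begin{equation}\label{eq:chord}
d/4\le|u_0|\le r,\qquad |p_0+q_0-2x^*|\ge r,\qquad |u_i|\le8\theta^i|u_0|\quad(-j\le i\le n-j).
\end{equation}

First take $x^*=0$. By \eqref{eq:rec} and \eqref{eq:chord}, $ar\le8\theta+8b/\theta$. So $E$ lies in the middle third of the rectangle of level $0$. Also $d\le K\theta<1$, which forces $j\ge2$.

Now let $1\le k\le j-1$, and assume that $E$ lies in the middle third of a rectangle of level $k-1$. As $E\subset R_k$, it lies in a strip of level $k$. Let $z$ be the critical point of this strip, and take $x^*=z_0$. We shall prove that
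\begin{equation}\label{eq:goal}
r\le\theta^k/4.
\end{equation}
By (W1) and (W2), this puts $E$ in the middle third of a rectangle of level $k$, and the induction continues. For $k=j-1$ it gives $d\le4r\le\theta^{j-1}$, contrary to \eqref{eq:max}. To prove \eqref{eq:goal} we estimate the slope $s=bu_{-1}/u_0$ of the chord $pq$ in two ways.

\emph{The past makes the chord parallel to the strip:}
\begin{equation}\label{eq:past}
|s-\sigma|\le Kbr+K^k\theta^{2k}.
\end{equation}
Put $\ell=\theta^{4k}$. The strip has height at most $K\theta^{6k}$, and its sides have second derivatives bounded by $Kb$. This gives \eqref{eq:past} when $|u_0|\ge\ell$.

When $|u_0|<\ell$ we first prolong the chord. Let $q'=H^{-k}(q)$, $p'=H^{-k}(p)$ and
$$\varphi(t)=H^k\big(q'+t(p'-q')\big),\qquad 0\le t\le\ell/|u_0|.$$
By \eqref{eq:chord}, the segment to which $H^k$ is applied has horizontal extent at most $8\theta^{3k}$ and vertical extent at most $8b\theta^{3k-1}$. It starts in $H(R)$, so it lies in $R$, and $\varphi$ runs in $R_k$. We have $\varphi(0)=q$, $\varphi(1)=p$ and $\|\varphi''\|\le K^k\theta^{-2k}u_0^2$. Therefore
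$$\|\varphi(t)-q-t(p-q)\|\le K^k\theta^{-2k}\ell^2=K^k\theta^{2k}\ell .$$
So $\varphi$ stays within $2\ell$ of $q$, and hence in the strip. The chord joining its ends has horizontal length at least $\ell/2$ and slope within $K^k\theta^{2k}$ of $s$. Applying the previous estimate to this longer chord gives \eqref{eq:past}.

\emph{The future makes the chord follow the parabola.} Apply Lemma~\ref{lem:slope} with $N=n-j$. Here
$$|v_i|\le K^i(\|p-z\|+\|q-z\|)\le K^i(r+\theta^{6k})\qquad(i\ge1),$$
and the last term in the lemma is at most $K^nd_n$. Divide by $|u_0|\ge\theta^{j-1}/4$ and use \eqref{eq:max} and \eqref{eq:chord} to get
\begin{equation}\label{eq:future}
|s-\sigma-av_0|\le K\theta(r+\theta^{6k})+4\theta^{j+3}.
\end{equation}

Since $|v_0|\ge r$, the estimates \eqref{eq:past} and \eqref{eq:future} give $ar\le K\theta r+K^k\theta^{2k}+K\theta^{k+4}$. As $\theta$ is small, \eqref{eq:goal} follows.
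\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Let $\St$ be the family of continua $C\subset R$ with $\diam H^i(C)\le\theta^{i-1}$ for all $i\ge0$. It is closed under Hausdorff limits and under $H$, and it satisfies (B). It is closed under unions of two intersecting members by Lemma~\ref{lem:H}(a).

For (C), let $p\in R$. The area of $R_n$ is at most $b^n$. So a segment in $R_n$ of length at most $b^{n/2}\le\theta^{3n}$ joins $H^n(p)$ to $\partial R_n$. Pull these segments back by $H^n$ and take a Hausdorff limit of a subsequence. The limit joins $p$ to $\partial R$, and it belongs to $\St$ by Lemma~\ref{lem:H}(b).

Proposition~\ref{prop:crit} with $D=R$ gives the theorem, with $\T'=\pi(\Lambda')$.
\end{proof}

\section{Branch points of the trees}\label{sec:branch}

If the branch points of a metric tree are not dense, the tree contains a \emph{free arc}: an arc without its endpoints that is open in the tree. Every point of a free arc separates the two endpoints. In each family we show that a free arc would contain a point whose leaf does not separate.

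\subsection{Dense branching in the Lozi-like case}

The shape of $F(\Upsilon)$ and continuity show that $F_1$ preserves the horizontal direction of u-arcs and $F_2$ reverses it. It also shows that $F$ takes the downward direction of $\kappa$ to the leftward direction of $F(\kappa)$. So wherever a chain of u-arcs passes through $\kappa$, the region just below the chain is folded onto a wedge between two u-arcs that issue from a point to the left.

\begin{proof}[Proof of Theorem~\ref{thm:Ld}]
By (C) we have $\pi(D)=\pi(\partial D)$. Since $\partial D\subset\gamma\cup\Lambda$ and $\pi(\gamma)=\pi(X)$, this set is $\T$. Suppose that $U$ is a free arc in $\T$. We may assume that $\pi(X)\notin U$. By Lemma~\ref{lem:D}, $\pi^{-1}(U)$ contains a u-arc $I\subset\partial D$ near each point of which $D$ is a half-disc.

Some image $F^n(I)$ passes from one open half-plane to the other at least twice. Otherwise every $F^n(I)$ would be a chain of at most $n+1$ u-arcs of bounded length, while its length grows at least like $\lambda^n$. Two consecutive passages have opposite directions, and $F^n(D)$ stays on the same side of the oriented arc $F^n(I)$. So at one of the two passages, say at $F^n(p)$ with $p\in I$, the set $F^n(D)$ lies locally below the arc. Hence $F^{n+1}(D)$ is a wedge near $q=F^{n+1}(p)$.

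We claim that the leaf of $p$ is $\{p\}$. Each point $x$ of the wedge is joined to $q$ by a path in the wedge: follow a u-line to the right until it hits a side, and then follow that side. These paths are graphs tangent to the unstable cones, and all of them leave $q$ in the same horizontal direction. Each $F_i$ preserves these two properties. Sufficiently short paths with these properties all lie in one closed half-plane, whether or not their common endpoint is on $\kappa$. So, given $N$, a small enough neighbourhood of $q$ in the wedge is unfolded up to time $N$. In this neighbourhood $F^N$ stretches the paths by at least $\lambda^N$, and thus
$$\|x-q\|=O\big(\lambda^{-N}\|F^N(x)-F^N(q)\|\big).$$
If the leaf of $p$ were nondegenerate, this neighbourhood would contain a nondegenerate continuum $C\in\St$ through $q$. Then $\diam C=O(\lambda^{-N}\diam F^N(C))$, which contradicts Lemma~\ref{lem:L}(a) for large $N$. This proves the claim.

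Since $D$ is a half-disc near $p$, the set $D\setminus\{p\}$ is connected. So $\T\setminus\{\pi(p)\}$ is connected, although $\pi(p)\in U$. This is a contradiction.
\end{proof}

\subsection{Dense branching in the H\'enon case}

Let $Q$ be a critical rectangle of large level $n$, with lower side $\eta$ and critical point $z$. For $p\in Q$ let $\xi(p)=p_0-z_0$, and let $h(p)\le K\theta^{12n}$ be the height of $p$ above $\eta$. Let $L(p)$ be the image under $H^n$ of the leaf of $H^{-n}(p)$. Put
$$B=\{p\in Q:|\xi(p)|\le\theta^{4n}\}.$$

\begin{lem}\label{lem:box}
\begin{itemize}
\item[\rm(a)] If $c\in\Cr\cap Q$, then $L(c)\subset B$.
\item[\rm(b)] If $p\in Q$ and $\xi(p)=0<h(p)$, then $L(p)\subset B\setminus\eta$.
\end{itemize}
\end{lem}

\begin{proof}
We first show that $|\xi(c)|\le K\theta^{6n}$. Let $k\ge n$, and let $\zeta,\zeta'$ be the critical points of the rectangles of levels $k$ and $k+1$ that contain $c$, with slopes $\sigma,\sigma'$. They lie on two graphs that are at most $Kb^{k/2}$ apart across the rectangle of level $k$. Comparing chords of these graphs over an interval of length $b^{k/4}$ gives
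$$|\sigma'-\sigma|\le Kb^{k/4}+Kb|\zeta'_0-\zeta_0|.$$
Apply Lemma~\ref{lem:slope} to the critical point $\zeta$ and the tangent vector $(1,\sigma')$ at $\zeta'$. Letting $N\to\infty$ and using (W2), we get
$$|\sigma'-\sigma-2a(\zeta'_0-\zeta_0)|\le Kb\|\zeta'-\zeta\|.$$
Hence $|\zeta'_0-\zeta_0|\le Kb^{k/4}$. Summing over $k\ge n$ gives the bound on $\xi(c)$.

Now let $p\in Q$ be any point with $|\xi(p)|\le K\theta^{6n}$, and let $q\in L(p)$. The continuum $L(p)\subset R_n$ has diameter at most $\theta^{n-1}$, so $q\in Q$. Put
$$m=h(p)+h(q)+\xi(p)^2+\xi(q)^2 .$$
By Taylor's formula at $z$ and (W2), both $|p_i-z_i|$ and $|q_i-z_i|$ are at most $(Kb)^i\sqrt m+K^im$ for $i\ge1$. For $u_i=p_i-q_i$ we also have $|u_i|\le\theta^i$, by the definition of $\St$. Thus
$$|v_iu_i|\le\big((Kb)^i\sqrt m+K^im\big)\min(K^i\sqrt m,\theta^i)\le(K\theta)^im.$$
Apply Lemma~\ref{lem:slope} with $N\to\infty$. We have $v_0u_0=\xi(p)^2-\xi(q)^2$, and $bu_{-1}-\sigma u_0$ differs from $h(p)-h(q)$ by at most $Kbm$, where $\sigma$ is now the slope at $z$. Therefore
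\begin{equation}\label{eq:par}
\big|h(p)-a\xi(p)^2-h(q)+a\xi(q)^2\big|\le K\theta m.
\end{equation}
Since $h\le K\theta^{12n}$, this gives $|\xi(q)|\le K\theta^{6n}$, so $L(p)\subset B$. If $\xi(p)=0<h(p)$, then \eqref{eq:par} also excludes $h(q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hd}]
Suppose that $U$ is a free arc in $\T'$, with endpoints $\pi(x_1)$ and $\pi(x_2)$, where $x_1,x_2\in\Lambda'$. Since $\pi(R)$ is a metric tree, every leaf over $U$ separates $x_1$ from $x_2$ in $R$. Choose an arc $I\subset W^u_P$ with $\pi(I)\subset U$.

By (W3), the part of $\Lambda'$ outside $\bigcup_{n\in\Z}H^n(\Cr)$ is homeomorphic to a subset of a subshift, so it contains no arc. Finitely many Cantor sets cannot meet every subarc of $I$. Hence $H^n(I)$ meets $\Cr$ for infinitely many $n\in\Z$. These $n$ are bounded below, because the backward images of $I$ converge to $P\notin\Cr$. For each large such $n$, take $c\in H^n(I)\cap\Cr$, and let $Q$ be the rectangle of level $n$ that contains $c$.

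We have $\diam B\le\theta^{3n}$. By Lemma~\ref{lem:H}(b), every Hausdorff limit of the sets $H^{-n}(B)$ belongs to $\St$, so the diameter of $\pi(H^{-n}(B))$ tends to $0$. This set meets the compact set $\pi(I)\subset U$. So we can fix $n$ with
$$\pi(H^{-n}(B))\cap\T'\subset U.$$
In particular $H^n(x_1)$ and $H^n(x_2)$ lie outside $B$.

The box $B$ runs across the disc $R_n$, so $R_n\setminus B$ has two components. The set $L(c)\subset B$ separates $H^n(x_1)$ from $H^n(x_2)$ in $R_n$, so these points lie in different components. The continuum $\Lambda'$ contains both of them. It therefore contains a point $p\in B$ with $\xi(p)=0$. Moreover $h(p)>0$, since $\Lambda'\subset R_{n+1}$ misses $\partial R_n$.

Now $\pi(H^{-n}(p))\in U$, so $L(p)$ also separates $H^n(x_1)$ from $H^n(x_2)$ in $R_n$. But the connected set $(R_n\setminus B)\cup\eta$ contains both points, and it misses $L(p)$ by Lemma~\ref{lem:box}(b). This is a contradiction.
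\end{proof}

\subsection{Remarks}

The proof of Theorem~\ref{thm:H} uses (W1) and (W2), but neither (W3) nor transitivity. It applies to every nondegenerate invariant continuum in $R$, and in particular to the maximal attractor $\bigcap_kR_k$.

Since the bonding maps are onto, the coordinate projections map each attractor onto its tree, with fibres of arbitrarily small diameter. This recovers the approximation statements of \cite{BS}.

The paper \cite{BS} also contains two supplementary results: that every tree model of these attractors is densely branching, and that the attractors are indecomposable. We neither use nor reprove them.

\end{document}
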